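\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[left=3.3cm,right=3.3cm,top=35mm,bottom=35mm]{geometry}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
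\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Connecting stable surfaces of toric type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two smooth ample divisors of general type, in any two smooth
toric threefolds, define points in the same connected component of the moduli
space of stable surfaces as soon as their canonical models have the same
$K^2$ and the same $p_g\geq 6$.

This component also contains all Horikawa surfaces and all Castelnuovo
surfaces with these invariants, as well as double covers of toric surfaces and
sections of Calabi--Yau hypersurfaces in toric fourfolds. The connections use
only Gorenstein surfaces. They come from realising Pachner moves on
triangulated $3$-spheres by deformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Canonical models of complex surfaces of general type with $K_X^2=v$ and
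$\chi(\ko_X)=\chi$ are parametrised by the Gieseker moduli space
$\gM_{v,\chi}$. Unlike the moduli space of curves, it is often disconnected.
Horikawa found two connected components when $v=2\chi-6$ is divisible by eight
\cite{Hor}, and Catanese showed that their number is unbounded even among
surfaces of a single homeomorphism type \cite{Cat86}.

The Gieseker space is open in the projective moduli space
$\overline\gM_{v,\chi}$ of stable surfaces \cite{KolMod}, and one would like to
know which of its components are joined there. Not all of them are: a rigid
smooth surface remains an isolated point, and the compactification has
connected components of its own \cite{Rol}. The positive results known to us
concern particular families. Manetti joined components of certain abelian
covers through surfaces with T-singularities \cite{Man}. Rana and Rollenske
proved that the closures of Horikawa's two components meet, by writing the
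surfaces as hypersurfaces in toric threefolds and deforming one threefold into
the other \cite{RR}. Normal degenerations of Horikawa surfaces have since been
classified \cite{MNU,AEHK}, and boundary divisors on the next line
$K^2=2p_g-3$ are described in \cite{CP}. The question that motivated
\cite{RR} has been settled by other means: when $16$ divides $K^2$ the two
deformation types are diffeomorphic and even symplectomorphic \cite{AK,AAK}.

Our aim is to show that the connectedness found in \cite{RR} holds for toric
hypersurfaces in general, with no relation at all between the ambient
threefolds.

\begin{thmA}
For $i=1,2$ let $X_i$ be a smooth ample divisor of general type in a smooth
projective toric threefold $T_i$. Assume that the canonical models of $X_1$
and $X_2$ have the same $K^2$ and the same $p_g\geq 6$. Then they lie in the
same connected component of the moduli space of stable surfaces, and even of
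its Gorenstein locus.
\end{thmA}

The proof is completed in Section \ref{sect: proof A}. The two surfaces need
not be homeomorphic, and if they are they need not be diffeomorphic. The
statement can be read as a counterpart for surfaces of general type of Reid's
expectation that the families of Calabi--Yau threefolds form a connected web
\cite{Reid}. Here no birational transitions are needed: the connection is a
chain of flat families.

We deduce Theorem A by singling out one connected component for each pair of
invariants on or above the Noether line. We call it the \emph{principal
component}. The surfaces \emph{of toric type} in the next statement are
introduced in Definition \ref{def: toric type}. They are double covers of toric
surfaces, hypersurfaces in toric threefolds and sections of anticanonical
hypersurfaces in toric fourfolds, and all of these may be singular.

\begin{thmB}
For all integers $\chi\geq 7$ and $v\geq 2\chi-6$ there is a connected
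component $\gP_{v,\chi}$ of the Gorenstein locus of $\overline\gM_{v,\chi}$
which contains every stable surface of toric type with these invariants.

There is a constant $c>0$ such that, for infinitely many $(v,\chi)$, the
component $\gP_{v,\chi}$ contains at least $\exp(c\,v^{1/5})$ irreducible
components of $\gM_{v,\chi}$.
\end{thmB}

This is proved in Section \ref{sect: proof B}. On the Noether line the first
part gives back the fact from \cite{RR} that all classical and all standard
stable Horikawa surfaces with given invariants lie in one connected component.
It does not give the finer information in \cite{RR} on how the irreducible
components meet, because we do not claim that the surfaces along our paths are
smoothable.

The proof starts with a standard toric degeneration, compare \cite{Ale}. It
leads to unions of planes, each glued along four lines, as in Mikhalkin's
decompositions into pairs of pants \cite{Mik}. Such a surface is encoded by a
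triangulation of the $3$-sphere with $K^2$ tetrahedra and $\chi$ vertices. Any
two triangulations are related by Pachner moves \cite{Pac}, but a Pachner move
changes $K^2$ and so cannot be a deformation. The main new point is that the
unit of volume gained in a $2$--$3$ move is mobile. Three planes around a point
can be deformed to a plane and a double plane. The double plane is symmetric in
its four boundary curves, so it can hand the extra unit on to any neighbour.
Hence spare volume can pay for a move anywhere in the triangulation, and it
remains to find sequences of moves that never need more volume than is
available.

The lattice geometry rests on White's classification of empty tetrahedra
\cite{Whi}. The bipyramids we use appear in \cite{BS}, and White's theorem was
used in \cite{EHS} to dissect $3$-polytopes with the same Ehrhart polynomial
into each other. For deformations of schemes attached to triangulated
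manifolds see \cite{AC}, and for canonical models of toric hypersurfaces see
\cite{Bat}.

\section{Stable surfaces of toric type}\label{sect: toric type}

The ground field is $\IC$. We use \cite{KolSing,KolMod} for stable surfaces,
\cite{CLS} for toric varieties and \cite{DRS} for regular subdivisions. Toric
varieties are normal, and $\partial T$ is the reduced toric boundary of $T$.
For Gorenstein stable surfaces we write $X\sim X'$ if they lie in the same
connected component of the Gorenstein locus in the moduli space. Volumes are
normalised so that a unimodular simplex has volume one.

\begin{defin}\label{def: toric type}
Let $T$ be a projective toric variety of dimension $d\in\{2,3,4\}$ and $H$ an
ample Cartier divisor on $T$. A stable surface $X$ is \emph{of toric type
$(d)$} in the following cases.
\begin{description}
\item[Type $(2)$] There is a finite morphism $\pi\colon X\to T$ of degree two
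with $\omega_X\cong\pi^*\ko_T(H)$.
\item[Type $(3)$] $X$ is a Weil divisor in $|H-K_T|$.
\item[Type $(4)$] $X=V\cap G$ with $V\in|-K_T|$ and $G\in|kH|$ for some
$k\geq2$.
\end{description}
\end{defin}

These surfaces are Gorenstein, see the proof of Proposition
\ref{prop: first degeneration}.

\begin{exam}
Varieties of minimal degree are toric, apart from some quadrics. Hence
canonical models of Horikawa surfaces with $K^2=2p_g-4$ are of type $(2)$ by
\cite{Hor}. So are the standard stable Horikawa surfaces of \cite{RR}.
Canonical models of Castelnuovo surfaces, that is, of surfaces with
$K^2=3p_g-7$ and birational canonical map, are of type $(3)$ for $p_g\geq6$,
see \cite{AsK}. Complete intersections of degree $(5,k)$ in $\IP^4$ with
$k\geq 2$ are the simplest surfaces of type $(4)$.
\end{exam}

\subsection{Surfaces attached to lattice complexes}

We use Koll\'ar's gluing theorem \cite[Thm.~5.13]{KolSing}. Over any base,
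normalisation gives a bijection between proper slc varieties with ample
canonical class and triples $(Y,D,\tau)$. Here $(Y,D)$ is a proper, possibly
disconnected, lc pair with $D$ reduced and $K_Y+D$ ample, and $\tau$ is an
involution of the normalisation of $D$ that preserves the different and is not
the identity on any component. A surface obtained in this way is Gorenstein if
and only if $K_Y+D$ is Cartier and $\tau$ acts without fixed points on the
preimages of the nodes of $D$ \cite[Addendum to Thm.~3.2]{FPR}.

Let $P$ be a three-dimensional lattice polytope and $(T_P,\ko(1))$ its
polarised toric variety. A Laurent polynomial $f=\sum_{m\in P}c_mx^m$ is
\emph{non-degenerate} if the corresponding divisor $Y_P\in|\ko(1)|$ meets all
torus orbits transversally. Put $D_P=Y_P\cap\partial T_P$. Then $(Y_P,D_P)$ is
toroidal, hence lc, and $K_{Y_P}+D_P=\ko(1)|_{Y_P}$ is ample and Cartier of
square $\vol P$. The components of $D_P$ are smooth curves $C_F$, one for each
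facet $F$. The different on $C_F$ is the reduced divisor cut out by the orbits
belonging to the edges of $F$.

If $F$ is a unimodular triangle, then $C_F$ is a line with three marked points
indexed by the edges of $F$. So any bijection between the vertices of two such
facets determines a unique isomorphism of the marked curves, whatever the
coefficients are.

\begin{defin}
A \emph{lattice complex} $\kp$ is a finite collection of three-dimensional
lattice polytopes, its \emph{cells}, with a partition of the set of all their
facets into pairs and an isomorphism of lattice polygons for each pair. Two
facets of the same cell may form a pair. We assume that the pairs connect all
the cells.

Let $M$ be the disjoint union of the sets of lattice points of the cells,
modulo the identifications along those paired facets that are \emph{not}
unimodular triangles. We require that the lattice points of each single cell
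inject into $M$.
\end{defin}

A vector $c\in\IC^M$ gives a Laurent polynomial for every cell, and for $c$ in
a dense open set these are all non-degenerate. Paired facets then carry
isomorphic marked curves, either because the coefficients agree or because the
facets are unimodular triangles. This defines an involution $\tau$ which fixes
no component. Gluing the pairs $(Y_P,D_P)$ gives a Gorenstein stable surface
$X(\kp)$ with $K^2=\sum_P\vol P$.

A function $h\colon M\to\IQ$ defines a regular subdivision of every cell, by
taking the lower convex hull of its graph. These subdivisions agree on paired
facets, so their cells form a lattice complex $\kp'$. We call it a
\emph{regular subdivision} of $\kp$.

\begin{lem}\label{lem: subdivision}
Up to $\sim$ the surface $X(\kp)$ does not depend on $c$. If $\kp'$ is a
regular subdivision of $\kp$, then $X(\kp)\sim X(\kp')$.
\end{lem}

\begin{proof}
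We begin with the second statement, for general $c$. Replace $h$ on each cell
by the convex function given by the lower hull. After multiplying by a positive
integer we may assume that it is integral affine on every cell of $\kp'$. The
polyhedron $\{(m,s)\mid m\in P,\ s\geq h(m)\}$ defines a toric fourfold
$\mathcal T_P$, projective over $\IA^1_\lambda$. Its fibre over $\lambda\neq0$
is $T_P$. Its fibre over $0$ is the reduced union of the $T_{P'}$, for the
cells $P'\subset P$ of $\kp'$.

The monomials $\lambda^{h(m)}x^m$ generate $\ko(1)$. By Bertini's theorem the
divisor
\[
\mathcal Y_P=\Big\{\sum\nolimits_{m\in P}c_m\lambda^{h(m)}x^m=0\Big\}
\subset\mathcal T_P
\]
meets all torus orbits transversally. Let $\mathcal D_P$ be its intersection
with the horizontal part of $\partial\mathcal T_P$. Let $B\subset \IA^1$ be the
complement of the finitely many $\lambda\neq0$ for which one of the polynomials
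is degenerate. Over $B$ the pair $(\mathcal Y_P,\mathcal D_P+Y_\lambda)$ is
toroidal for every fibre $Y_\lambda$, and $K_{\mathcal Y_P}+\mathcal D_P$ is
relatively ample and Cartier.

The components of $\mathcal D_P$ are normal and correspond to the facets $F$ of
$P$. The component for $F$ and its different depend only on $c|_F$ and $h|_F$.
If $F$ is a unimodular triangle, it is the product of $B$ and a line with three
marked points. So the pairing of facets defines an involution over $B$, and
gluing gives $\mathcal X\to B$ with $K_{\mathcal X}$ relatively ample and
$(\mathcal X,X_\lambda)$ slc for all $\lambda$. This is a family of stable
surfaces \cite[Sect.~2.1]{KolMod}. A stable surface is determined by its
normalisation and its involution. Hence the fibre over $1$ is $X(\kp)$, the
fibre over $0$ is $X(\kp')$, and all fibres are Gorenstein.

For the first statement, join two choices of $c$ by a line in $\IC^M$. Remove
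the finitely many degenerate points and glue in the same way.
\end{proof}

\subsection{A first degeneration}

For a lattice polygon $F$ let $\hat F$ be the pyramid of height one over $F$;
we call its apex $\infty$. A polynomial for $\hat F$ has the form
$f_F+c_\infty z$, so $Y_{\hat F}$ is a graph over the toric surface $T_F$ and
\begin{equation}\label{eq: pyramid}
(Y_{\hat F},D_{\hat F})\cong(T_F,\ \partial T_F+C_F),\qquad C_F=\{f_F=0\}.
\end{equation}

\begin{prop}\label{prop: first degeneration}
Let $X$ be of toric type $(d)$ and let $P$ be the lattice polytope of $(T,H)$.
Then $X\sim X(\kp)$, where $\kp$ consists of the following cells, with the
evident pairing of facets:
\begin{enumerate}
\item for $d=2$, two copies of $\hat P$;
\item for $d=3$, the polytope $P$ and the pyramids $\hat F$ over its facets;
\item for $d=4$, the facets of $kP$.
\end{enumerate}
\end{prop}

\begin{proof}
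In each case we exhibit a flat family of Gorenstein surfaces with ample
canonical bundle, over an irreducible base, which has both $X$ and $X(\kp)$ as
fibres. This suffices, because in such a family the slc fibres form an open
set. Recall that $T$ and $\omega_T$ are Cohen--Macaulay.

Let $d=3$. Every $X'\in|H-K_T|$ has ideal sheaf isomorphic to $\omega_T(-H)$.
So these surfaces are Cohen--Macaulay and form a flat family, and
\[
\omega_{X'}=\mathcal Ext^1(\ko_{X'},\omega_T)
=\operatorname{coker}\big(\omega_T\to\ko_T(H)\big)=\ko_{X'}(H).
\]
One member is $\partial T+Y_P$. It is nodal in codimension one. Its
normalisation consists of $(Y_P,D_P)$ and the pairs \eqref{eq: pyramid} for the
facets of $P$, so it is $X(\kp)$.

Let $d=4$. By the same computation each $V\in|-K_T|$ is Cohen--Macaulay with
$\omega_V\cong\ko_V$. The proper intersections $V\cap G$ therefore form a flat
family of Gorenstein surfaces with canonical class $kH$. For $V=\partial T$ and
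general $G$ we get $X(\kp)$.

Let $d=2$. The trace splits $\pi_*\ko_X=\ko_T\oplus\ko_T(-L)$ for a Weil
divisor $L$. By duality
\[
\omega_T\oplus\omega_T(L)\cong\pi_*\omega_X\cong\ko_T(H)\oplus\ko_T(H-L),
\]
so $L$ is linearly equivalent to $H-K_T$ by the Krull--Schmidt theorem. Every
$s\in H^0(T,2L)$ makes $\ko_T\oplus\ko_T(-L)$ into an algebra. The spectra form
a flat family of Cohen--Macaulay surfaces which includes $X$. Their dualising
sheaf is the pullback of $\ko_T(H)$, since this is true over the smooth locus
of $T$. If $s$ is the square of an equation of $\partial T+C_P\in|L|$, we get
two copies of $T$ glued along this curve. By \eqref{eq: pyramid} this is
$X(\kp)$.
\end{proof}

\section{Connecting adjacent triangulations}\label{sect: adjacent}

\subsection{Triangulations and moves}

A \emph{triangulation} $\Delta$ is a lattice complex all of whose cells are
unimodular tetrahedra. This is a purely combinatorial object: a finite
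connected set of tetrahedra whose faces are paired by bijections of vertices.
It need not be a simplicial complex. We write $|\Delta|$ for the number of
tetrahedra. A \emph{triangle} of $\Delta$ is a pair of faces, and an
\emph{edge} is a class of edges of tetrahedra under the identifications.

The surface $X(\Delta)$ is glued from $n=|\Delta|$ planes, each with four lines
in general position. Its double locus consists of $2n$ lines, whose $6n$ marked
points are identified to one point for each edge. If there are $E$ edges, the
formula for the invariants of a glued surface \cite[Sect.~3.1]{FPR} gives
$\chi(\ko_{X(\Delta)})=n+(2n-6n+E)+2n=E-n$. We set
\[
\chi(\Delta)=E-|\Delta|,\qquad \eps(\Delta)=|\Delta|-2\chi(\Delta)+6 .
\]
The \emph{excess} $\eps$ measures the height above the Noether line. For a
simplicial $3$-sphere $\chi(\Delta)$ is the number of vertices, by Euler's
relation.

Table \ref{tab: moves} lists the moves we use. In each of them the tetrahedra
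on the left must be distinct and glued along the faces that the notation
indicates. Their remaining faces are called \emph{outer}. These may be paired
in any way, and keep their partners. A \emph{pillow} consists of two copies of
$abcx$ glued along the three faces containing $x$; it is inserted by cutting
$\Delta$ open along a triangle $abc$.

\begin{table}[ht]
\caption{The moves and their effect on the invariants}\label{tab: moves}
\begin{tabular}{llccc}
\toprule
move & & $|\Delta|$ & $\chi$ & $\eps$\\
\midrule
$1$--$4$ & $abcd\ \to\ xabc,\ xabd,\ xacd,\ xbcd$ & $+3$ & $+1$ & $+1$\\
$2$--$3$ & $abcd,\ abce\ \to\ deab,\ debc,\ deca$ & $+1$ & $0$ & $+1$\\
$4$--$4$ & $abcd,\ abde,\ abef,\ abfc\ \to\ cead,\ cedb,\ cebf,\ cefa$
 & $0$ & $0$ & $0$\\
pillow & $abc\ \to\ abcx,\ abcx$ & $+2$ & $+1$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

A lattice tetrahedron is \emph{empty} if its vertices are its only lattice
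points. Its facets are then unimodular, but its volume can be arbitrary. A
\emph{weighting} of $\Delta$ is a lattice complex obtained by identifying each
tetrahedron of $\Delta$ with an empty lattice tetrahedron. The next lemma is
the basic deformation.

\begin{lem}\label{lem: bipyramid}
Let $\kp$ be a weighting of $\Delta$ in which a tetrahedron $t$ of volume
$q\geq2$ meets a unimodular tetrahedron $t'$ along a triangle. Let $\Delta'$ be
the result of the $2$--$3$ move at this triangle. Then $X(\kp)\sim X(\kp')$ for
a weighting $\kp'$ of $\Delta'$ in which the three new tetrahedra have volumes
$b$, $q-b$ and $1$, for some $0<b<q$, and all other cells are unchanged.
\end{lem}

\begin{proof}
By White's theorem \cite{Whi} we can take the vertices of $t$ to be
\[
v_0=(0,0,0),\quad v_1=(1,0,0),\quad v_2=(0,0,1),\quad v_3=(a,q,1),
\qquad\gcd(a,q)=1 .
\]
Then $(0,1,0)=\frac1q(av_0-av_1-v_2+v_3)$. The four coefficients are units
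modulo $q$ and come in two opposite pairs.

Let $w$ be the vertex of $t$ opposite to the given triangle. Multiply the above
vector by an integer so that the coefficient of $w$ becomes $-1$ modulo $q$,
and reduce modulo differences of vertices. For a suitable numbering
$p_1,p_2,p_3$ of the other vertices and some $0<b<q$ we obtain the lattice
vector $\frac1q(bp_1-bp_2+p_3-w)$. Adding it to $p_2$ gives a lattice point $u$
with
\begin{equation}\label{eq: circuit}
w+q\,u=b\,p_1+(q-b)\,p_2+p_3 .
\end{equation}

The vertex $w$ has lattice height $q$ over the unimodular triangle $p_1p_2p_3$,
so $u$ has height $-1$. Thus $up_1p_2p_3$ is unimodular and we may identify it
with $t'$. By \eqref{eq: circuit} the segment $wu$ passes through the interior
of the triangle. Hence $t\cup t'$ is a convex bipyramid with five lattice
points, whose facets are the six outer faces of $t$ and $t'$.

Let $\mathcal Q$ be the lattice complex in which this bipyramid replaces $t$
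and $t'$. The bipyramid has two triangulations, and both are regular. One gives
back $\kp$. The other consists of the three empty tetrahedra around $wu$, whose
volumes are the coefficients $b,q-b,1$ in \eqref{eq: circuit}; it defines
$\kp'$. Lemma \ref{lem: subdivision} gives
$X(\kp)\sim X(\mathcal Q)\sim X(\kp')$.
\end{proof}

\begin{exam}
For $q=2$ the toric variety of the bipyramid is the cubic threefold
$x_wx_u^2=x_1x_2x_3$. Its hyperplane section is a cubic surface with three
nodes and a boundary of six lines. In one direction it degenerates to three
planes. In the other it degenerates to a plane and a double plane branched over
four lines.
\end{exam}

\begin{lem}\label{lem: mobile}
If $\Delta'$ and $\Delta''$ are each obtained from $\Delta$ by one $2$--$3$
move, then $X(\Delta')\sim X(\Delta'')$.
\end{lem}

\begin{proof}
By White's theorem there is only one empty tetrahedron of volume two. Its
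lattice is generated by the edge vectors and $\frac12(v_0-v_1-v_2+v_3)$, so
every permutation of its vertices is a lattice automorphism. Therefore, for
each tetrahedron $t$ of $\Delta$, there is a unique weighting $\kp_t$ in which
$t$ has volume two and all other tetrahedra are unimodular.

Let $\Delta'$ come from a $2$--$3$ move on the tetrahedra $t$ and $t'$. Lemma
\ref{lem: bipyramid}, applied twice with $q=2$, gives
$X(\kp_t)\sim X(\Delta')\sim X(\kp_{t'})$. Since $\Delta$ is connected, all the
$X(\kp_t)$ are equivalent, and the claim follows.
\end{proof}

\subsection{Adding volume to a triangulation}

The \emph{dual graph} of $\Delta$ has a vertex for each tetrahedron and an edge
for each triangle. It is connected and $4$-regular, possibly with loops and
multiple edges. The possible $2$--$3$ moves correspond to the edges that are
not loops.

\begin{lem}\label{lem: matching}
If $|\Delta|\geq7$, then the dual graph has three pairwise disjoint edges that
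are not loops.
\end{lem}

\begin{proof}
By the Tutte--Berge formula \cite[Ch.~3]{LP} the size of a largest matching is
$\nu=|U|+\sum_C\lfloor|C|/2\rfloor$ for some set of vertices $U$, where $C$
runs over the components of the complement of $U$. Suppose $\nu\leq2$. Then $U$
is not empty, since the graph is connected with at least seven vertices. All
degrees are even, so each $C$ is joined to $U$ by at least two edges, and there
are at most $2|U|$ components. Hence
$|\Delta|\leq|U|+2(\nu-|U|)+2|U|\leq3\nu\leq6$, a contradiction.
\end{proof}

\begin{prop}\label{prop: class}
Let $7\leq|\Delta|\leq v$. Then all triangulations with $v$ tetrahedra that are
obtained from $\Delta$ by a sequence of $2$--$3$ moves define equivalent
surfaces.
\end{prop}

We denote the connected component containing these surfaces by $[\Delta]_v$.

\begin{proof}
We use induction on $v-|\Delta|$. The case $0$ is trivial and the case $1$ is
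Lemma \ref{lem: mobile}, so let $v-|\Delta|\geq2$. For a non-loop edge $\alpha$
of the dual graph let $\Delta_\alpha$ be the result of the $2$--$3$ move. By
induction $[\Delta_\alpha]_v$ is defined, and we must show that it does not
depend on $\alpha$.

If $\alpha$ and $\beta$ are disjoint, the two moves commute. Performing both
gives a triangulation with at most $v$ tetrahedra that is obtained from
$\Delta_\alpha$ as well as from $\Delta_\beta$. Hence
$[\Delta_\alpha]_v=[\Delta_\beta]_v$. In particular the three edges from Lemma
\ref{lem: matching} give the same component. Every other edge is disjoint from
at least one of them.
\end{proof}

\begin{cor}\label{cor: rules}
Let $7\leq|\Delta|\leq v$.
\begin{enumerate}
\item If $\Delta'$ is obtained from $\Delta$ by a $2$--$3$ move or a $4$--$4$
move and $|\Delta'|\leq v$, then $[\Delta']_v=[\Delta]_v$.
\item If $\kp$ is a weighting of $\Delta$ of total volume $v$ with at least one
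unimodular cell, then $X(\kp)\in[\Delta]_v$.
\end{enumerate}
For $\kp$ as in \textup{(ii)} we have $\chi(\ko_{X(\kp)})=\chi(\Delta)$, also
when $|\Delta|<7$.
\end{cor}

\begin{proof}
For a $2$--$3$ move, (i) holds by definition. Consider a $4$--$4$ move in the
notation of Table \ref{tab: moves}. The $2$--$3$ move at $abd$ in $\Delta$ and
the $2$--$3$ move at $cef$ in $\Delta'$ both produce the tetrahedra
$abce,\ abef,\ abfc,\ cead,\ cedb$. This settles the case $v>|\Delta|$.

For $v=|\Delta|$ we use the octahedron $\{x\in[0,1]^4\mid\sum x_i=2\}$. It has
volume four and unimodular facets, and each of its three diagonals defines a
regular triangulation into four unimodular tetrahedra. Replace the four
tetrahedra of the move by this cell. Both $\Delta$ and $\Delta'$ are regular
subdivisions of the resulting complex, so Lemma \ref{lem: subdivision} applies.

For (ii), suppose that some cell is not unimodular. By connectedness one such
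cell is adjacent to a unimodular one. Lemma \ref{lem: bipyramid} then performs
a $2$--$3$ move which preserves the total volume and leaves a unimodular cell.
After $v-|\Delta|$ such steps all cells are unimodular. This proves (ii) and
the last assertion.
\end{proof}

\section{Connecting spheres to the Noether line}\label{sect: spheres}

In this section we fix $\chi\geq7$ and $v\geq2\chi-6$.

\subsection{Adding pillows}

A $1$--$4$ move changes $\chi$, and we compensate for this with pillows. The
basic observation is the following. Insert a pillow at the face $abc$ of a
tetrahedron $t=abcd$, and apply the $2$--$3$ move to $t$ and the adjacent half
of the pillow. We get $xdab$, $xdbc$, $xdca$ and the other half $xabc$. Thus
\begin{equation}\label{eq: pillow}
\text{a pillow next to $t$, followed by a $2$--$3$ move, is the $1$--$4$ move
on $t$.}
\end{equation}

\begin{lem}\label{lem: pillows}
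Let $j\geq1$ and $7\leq|\Delta|+2j<v$. If $\Delta'$ is obtained from $\Delta$
by inserting $j$ pillows one after the other, then $[\Delta']_v$ does not
depend on where they are inserted.
\end{lem}

\begin{proof}
Let $j=1$. There is room for one $2$--$3$ move. By \eqref{eq: pillow}, pillows
at the four faces of a tetrahedron give the same component. The claim follows
because $\Delta$ is connected.

For $j>1$ fix a face of a tetrahedron $t$ of $\Delta$, and let $\Delta^+$ be
$\Delta$ with a pillow at this face. The tetrahedron $t$ is still present after
the first $j-1$ insertions. By the case $j=1$ we may assume that the last
pillow is inserted directly at the chosen face of $t$. Then $\Delta'$ is also
obtained from $\Delta^+$ by inserting $j-1$ pillows, and we conclude by
induction.
\end{proof}

\begin{defin}
A triangulation $\Delta$ is \emph{admissible} if
\[
\chi(\Delta)\leq\chi\qquad\text{and}\qquad 0\leq\eps(\Delta)\leq v-2\chi+6,
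\]
where the last inequality must be strict if $\chi(\Delta)<\chi$. In this case
we insert $\chi-\chi(\Delta)$ pillows to obtain a triangulation $\Delta'$, and
set $[\Delta]_{v,\chi}=[\Delta']_v$.
\end{defin}

Since $|\Delta'|=2\chi-6+\eps(\Delta)\geq8$, this is well defined by Lemma
\ref{lem: pillows}.

\begin{thm}\label{thm: moves}
If two admissible triangulations $\Delta_1$ and $\Delta_2$ differ by a
$1$--$4$, a $2$--$3$ or a $4$--$4$ move, then
$[\Delta_1]_{v,\chi}=[\Delta_2]_{v,\chi}$.
\end{thm}

\begin{proof}
Say that $\Delta_2$ is obtained from $\Delta_1$. In both triangulations insert
a chain of $\chi-\chi(\Delta_2)$ pillows at the same outer face of the move.
The results $\Delta_1'$ and $\Delta_2'$ still differ by the same move. For a
$2$--$3$ or $4$--$4$ move we conclude by Corollary \ref{cor: rules}.

For a $1$--$4$ move on $t$, the triangulation $\Delta_1'$ needs one more
pillow, which we insert next to $t$. By \eqref{eq: pillow} a $2$--$3$ move
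turns the result into $\Delta_2'$, and Corollary \ref{cor: rules} applies
again.
\end{proof}

\subsection{The principal component}

To a triangulated disc $A$ we attach two triangulations of the $3$-sphere.
\begin{itemize}
\item $D(A)$ consists of two copies of the cone $\infty*A$, glued by the
identity along their boundaries.
\item $E(A)$ has the tetrahedra $w*\sigma$ and $\infty*\sigma$ for each
triangle $\sigma$ of $A$, and the tetrahedron $w\infty ab$ for each boundary
edge $ab$ of $A$. Here $w$ and $\infty$ are two new vertices.
\end{itemize}
For $r\geq4$ let $A_r$ be an $(r-1)$-gon triangulated by the diagonals through
one vertex, and put $N_r=D(A_r)$. Then $N_4$ consists of two tetrahedra glued
along their boundaries. Attaching a triangle to a boundary edge $ab$ of $A_r$
inserts a pillow at the triangle $\infty ab$. So $N_{r+1}$ is $N_r$ with one
more pillow, and
\[
\chi(N_r)=r,\qquad\eps(N_r)=0,\qquad |N_r|=2r-6 .
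\]
The surface $X(N_r)$ is a stable Horikawa surface: it is a double cover of a
chain of $r-3$ planes.

\begin{defin}
The \emph{principal component} is $\gP_{v,\chi}=[N_\chi]_v$.

A triangulation is \emph{standard} if it is obtained from some $N_r$ by a
sequence of $1$--$4$, $2$--$3$ and $4$--$4$ moves, without using the inverses
of the first two.
\end{defin}

By construction $[N_r]_{v,\chi}=\gP_{v,\chi}$ whenever $N_r$ is admissible.

\begin{cor}\label{cor: standard}
If $\Delta$ is standard, $\chi(\Delta)=\chi$ and $|\Delta|\leq v$, then
$[\Delta]_v=\gP_{v,\chi}$.
\end{cor}

\begin{proof}
Along the sequence of moves from $N_r$ to $\Delta$ neither $\chi$ nor $\eps$
decreases, and $\eps$ increases whenever $\chi$ does. The excess starts at zero
and ends at $\eps(\Delta)\leq v-2\chi+6$. So every triangulation in the
sequence is admissible, and Theorem \ref{thm: moves} applies.
\end{proof}

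The next two lemmas provide enough standard triangulations.

\begin{lem}\label{lem: stellar}
A stellar subdivision of a simplicial $3$-sphere at a tetrahedron, a triangle
or an edge is a $1$--$4$ move followed by $2$--$3$ and $4$--$4$ moves. The same
holds in any triangulation for a triangle between two distinct tetrahedra.
\end{lem}

\begin{proof}
For a tetrahedron this is the definition. For the triangle between $abcd$ and
$abce$, apply the $1$--$4$ move to $abcd$ and then the $2$--$3$ move to $xabc$
and $abce$.

Let $ab$ be an edge whose link is the cycle $c_1,\dots,c_m$, where $m\geq3$.
Apply the $1$--$4$ move to $abc_1c_2$. Then for $i=2,\dots,m-2$ apply the
$2$--$3$ move
\[
xabc_i,\ abc_ic_{i+1}\ \to\ xac_ic_{i+1},\ xbc_ic_{i+1},\ xabc_{i+1}.
\]
The link of $ab$ is now the cycle $c_1,x,c_{m-1},c_m$. The $4$--$4$ move that
replaces $ab$ by $xc_m$ completes the stellar subdivision.
\end{proof}

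\begin{lem}\label{lem: discs}
For every simplicial disc $A$ the triangulations $D(A)$ and $E(A)$ are
standard.
\end{lem}

\begin{proof}
Any two triangulations of a compact surface with the same vertices are related
by flips \cite{Hat}. A flip exchanges the diagonals of a quadrilateral formed
by two distinct triangles. The intermediate triangulations need not be
simplicial, but $D$ and $E$ are defined for them as well. A flip induces a
$4$--$4$ move on both.

We may therefore assume that $A$ is obtained from some $A_r$ by stellar
subdivisions of triangles. Each of these induces a stellar subdivision of a
triangle between two distinct tetrahedra. By Lemma \ref{lem: stellar} we are
reduced to $A=A_r$.

We have $D(A_r)=N_r$. The sphere $E(A_4)$ is the boundary of the $4$-simplex,
which arises from $N_4$ by a $1$--$4$ move. Attaching a triangle $abx$ to a
boundary edge $ab$ changes $E$ by the $1$--$4$ move on $w\infty ab$. So
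$E(A_r)$ is standard too.
\end{proof}

\section{Surfaces in the principal component}\label{sect: principal}

We use two standard facts about a lattice polytope \cite[Sect.~4.3]{DRS}.
Pulling its vertices one after the other gives a regular triangulation in which
every maximal simplex contains the first vertex. A stellar subdivision of a
regular triangulation at a lattice point is again regular, because it is
obtained by slightly lowering the convex function at that point. Once all
lattice points have been used, the simplices are empty. The same procedure
works simultaneously on all facets of a polytope.

\subsection{Proof of Theorem B}\label{sect: proof B}

Let $X$ be of toric type with $K_X^2=v$ and $\chi(\ko_X)=\chi\geq7$. Let $P$
and $\kp$ be as in Proposition \ref{prop: first degeneration}. In each case we
construct a regular subdivision of $\kp$ that is a weighting of a triangulation
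$\Delta$ with $\eps(\Delta)\geq0$ and has a unimodular cell. By Lemma
\ref{lem: subdivision} and Corollary \ref{cor: rules} we then have
$\chi(\Delta)=\chi$, hence $8\leq2\chi-6\leq|\Delta|\leq v$, and
$X\in[\Delta]_v$. It will remain to show that $[\Delta]_v=\gP_{v,\chi}$.

\subsubsection*{Type $(2)$}
Choose a regular triangulation $A$ of the polygon $P$ that uses all its lattice
points. It is unimodular. The induced subdivision of the two pyramids is
$\Delta=D(A)$, which is standard by Lemma \ref{lem: discs}. We conclude by
Corollary \ref{cor: standard}.

\subsubsection*{Type $(3)$}
A regular triangulation of $P$ induces a regular subdivision of $\kp$. Its
underlying simplicial sphere is the union of $P$ and the cone
$\infty*\partial P$.

Start by pulling the vertices of $P$, beginning with a vertex $w$. The
resulting triangulation of $P$ is the cone $w*A$ over a disc $A$, and its
boundary is $A\cup(w*\partial A)$. So the sphere is $E(A)$. Now perform stellar
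subdivisions at all remaining lattice points of $P$. Each of them is a stellar
subdivision of the sphere, and the final sphere $\Delta$ is standard by Lemmas
\ref{lem: stellar} and \ref{lem: discs}. All cells are now empty tetrahedra.
Those containing $\infty$ have height one over a unimodular triangle, so they
are unimodular. Again Corollary \ref{cor: standard} applies.

\subsubsection*{Type $(4)$}
Triangulate $\partial P$ by pulling the vertices and then subdividing at the
other lattice points. This gives a simplicial sphere $\Sigma$ made of empty
tetrahedra. It is isomorphic to the boundary of a simplicial polytope, since
both operations preserve polytopality. Put $n=|\Sigma|$. The dilate $k\Sigma$
is a regular triangulation of the facets of $kP$.

We first secure a unimodular cell. Let $t=wp_1p_2p_3$ be a tetrahedron of
$\Sigma$, of volume $q$. If $q=1$ put $x=(k-1)p_1+w$. Otherwise take $u$ as in
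\eqref{eq: circuit} and put
\[
x=(k-1)p_1+p_2+p_3-u
 =(k-2)p_1+\tfrac1q\big(w+(q-b)p_1+bp_2+(q-1)p_3\big).
\]
In both cases $x$ is a lattice point of $kt$ at height one over the face
$\conv(kp_1,kp_2,kp_3)$. Subdivide $k\Sigma$ first at $x$ and then at all other
lattice points, and call the result $\Delta$. The cells inside
$\conv(x,kp_1,kp_2,kp_3)$ are unimodular.

The sphere $\Sigma$ need not be standard, so we use a shelling instead. Fix a
vertex $o$ of $\Sigma$. There is a shelling in which the tetrahedra containing
$o$ come last \cite[Sect.~8.2]{Zie}. Let $B_1\subset\dots\subset B_s$ be the
balls formed by the initial segments of the other tetrahedra, so that $s<n$.
Put $\Sigma_i=B_i\cup(o*\partial B_i)$. Then $\Sigma_1$ is the boundary of the
$4$-simplex, with excess one, and $\Sigma_s=\Sigma$.

The next tetrahedron meets $B_i$ in one, two or three faces. Accordingly
$\Sigma_{i+1}$ is obtained from $\Sigma_i$ by a $1$--$4$ move, a $2$--$3$ move
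or an inverse $2$--$3$ move. The number of triangles of $\partial B_i$ changes
by $+2$, $0$ or $-2$ and never drops below its initial value $4$. So at every
stage there have been at least as many moves of the first kind as of the third.
It follows that
\[
1\leq\eps(\Sigma_i)\leq i<n,\qquad\chi(\Sigma_i)\leq\chi(\Sigma).
\]

On the other hand $\Sigma$ has $n+\chi(\Sigma)$ edges. Since $k\geq2$, every
edge of $k\Sigma$ has a lattice point in its interior. By Lemma
\ref{lem: stellar} each stellar subdivision raises the excess by at least one.
Therefore
\[
v-2\chi+6\ \geq\ \eps(\Delta)\ >\ n .
\]
Hence $N_4$ and all the $\Sigma_i$ are admissible. The triangulations on the
way from $\Sigma$ to $\Delta$ are admissible as in the proof of Corollary
\ref{cor: standard}. Theorem \ref{thm: moves} gives
$[\Delta]_v=[N_4]_{v,\chi}=\gP_{v,\chi}$. This proves the first part of
Theorem B.

\subsubsection*{Counting components}
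For $m\geq3$ consider the polygon with vertices $(0,m^2)$, $(m,m^2)$ and
$(i,\binom i2)$ for $0\leq i\leq m$. Its toric surface is smooth, and the
invariant curves have self-intersection at least $1-m$. Dilate the polygon by
$4m$ and cut off $m$ of its corners, creating edges of lattice lengths
$1\leq a_1\leq\dots\leq a_m\leq m$. We get a smooth polarised toric surface
$(T,H)$ with $H^2\leq32m^5$. It has disjoint $(-1)$-curves $E_i$ of degree
$a_i$. All other invariant curves have degree at least $2m$ and
self-intersection at least $-m-1$.

It follows that $L=H-K_T$ is ample. The double cover $X\to T$ branched over a
smooth curve in $|2L|$ is of type $(2)$, with $K_X^2=2H^2$, and the covering is
its canonical map. The anti-invariant part of $H^1(X,\mathcal T_X)$ is
$H^1(T,\mathcal T_T(-L))$, see \cite[Sect.~4]{Par}. This is dual to
$H^1(T,\Omega^1_T(H))$, which is zero by Bott vanishing
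\cite[Thm.~9.3.1]{CLS}. So the involution extends to all small deformations of
$X$.

Thus the constructible set of smooth surfaces whose canonical map is a double
cover of a smooth surface contains a neighbourhood of $X$ in $\gM_{v,\chi}$. If
two of our surfaces lie on the same irreducible component, they lie in a
connected family of such covers. Their canonical images are then deformation
equivalent as polarised surfaces, so the lattices $H^2(T,\IZ)$ are isometric by
a map preserving $K_T$ and $H$.

These data determine the $a_i$. Indeed, let $E$ be a class with $E^2=K_TE=-1$
and $1\leq HE\leq m$. By Riemann--Roch $E$ is effective, since
$H(K_T-E)<0$. So it is represented by an effective sum of invariant curves. For
degree reasons only the $E_i$ can occur, and $E^2=-1$ forces $E$ to be one of
them.

We have found $\binom{2m-1}{m}\geq2^{m-1}$ distinct irreducible components with
$v\leq64m^5$. Each of them is contained in a principal component, and there are
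$O(m^{10})$ possible pairs $(v,\chi)$. For large $m$ one pair therefore
accounts for at least $2^{m/2}$ of them. This finishes the proof of Theorem B.
\qed

\subsection{Proof of Theorem A}\label{sect: proof A}

Let $X$ be a smooth ample divisor of general type in a smooth projective toric
threefold $T$, with $p_g(X)>0$. Then $q(X)=0$ and $p_g(X)=h^0(K_T+X)$. By
Theorem B it is enough to show that the canonical model of $X$ is of toric
type.

Suppose that $K_T+X$ is not nef. Then it is negative on an extremal ray, which
has length at least two because $X$ is ample. The contraction of this ray is
not of fibre type, because $K_T+X$ is effective. By Mori's classification
\cite{Mor} it is the blow-up of a point on a smooth toric threefold, and $X$
has degree one on the lines in the exceptional plane. The image of $X$ is again
smooth and ample. Repeating this step, we may assume that $K_T+X$ is nef.

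Now $K_T+X=\varphi^*H$ for a toric contraction $\varphi\colon T\to W$ and an
ample Cartier divisor $H$ on $W$. The Stein factorisation of $\varphi|_X$ gives
the canonical model of $X$, so $\dim W\geq2$.

If $\dim W=2$, the general fibre of $\varphi$ is a smooth rational curve on
which $K_T+X$ is trivial. It meets $X$ in two points, so the canonical model is
of type $(2)$.

If $\dim W=3$, then $\varphi_*\omega_T=\omega_W$ and
$R^1\varphi_*\omega_T=0$. Pushing forward the ideal sequence of $X$ gives
\[
0\to\omega_W(-H)\to\ko_W\to\varphi_*\ko_X\to0 .
\]
So the canonical model is a member of $|H-K_W|$ and is of type $(3)$. \qed

\begin{exam}
Smooth hypersurfaces of tridegree $(3,8,10)$ and $(4,4,15)$ in $(\IP^1)^3$ both
have $K^2=536$ and $p_g=126$. So they are connected through Gorenstein stable
surfaces.

The same holds for a double cover of $\IP^1\times\IP^1$ branched over a smooth
curve of bidegree $(30,30)$ and a smooth hypersurface of tridegree $(3,3,50)$.
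Both have $K^2=676$ and $p_g=196$. They are simply connected of signature
$-900$, so their intersection forms are odd and they are homeomorphic by
Freedman's theorem. The canonical class of the first is divisible by $13$,
while that of the second has degree $6$ on a curve. By Seiberg--Witten theory
they are not diffeomorphic.
\end{exam}

\begin{rem}
Some hypothesis on the surfaces is needed in Theorem B. Beauville surfaces are
regular and rigid, with $K^2=8\chi$ and $\chi$ arbitrarily large \cite{Cat00},
so they lie outside the principal component. We do not know whether it contains
all complete intersections of general type with $p_g\geq6$, or all the bidouble
covers of \cite{Cat86}. Their natural degenerations also have components
$\IP^1\times\IP^1$ glued along six lines, to which Lemma \ref{lem: bipyramid}
does not apply.
\end{rem}

\end{document}
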